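\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\mathsf H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Minimal block sections of subspaces of $L_p$ for $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a unit vector $\theta\in\R^n$, let $H_\theta=\{(x_1,\ldots,x_n)\in(\R^m)^n:\sum_i\theta_ix_i=0\}$. We prove that every symmetric convex body $K\subseteq\R^m$ satisfies the sharp inequality
$$|K^n\cap H_\theta|\ge|K|^{n-1},$$
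which answers a question of Eskenazis. More generally, if $p\in[2,3]\cup[100,\infty]$ and $X$ is an $m$-dimensional subspace of $L_p$, then the section of the unit ball of $\ell_p^n(X)$ by $H_\theta$ has least volume when $\theta$ is a coordinate vector. For $p\in[2,3]$ we obtain this in every codimension. As a consequence, the min-entropy of a normalized weighted sum of i.i.d.\ symmetric log-concave random vectors is at most the Shannon entropy of one summand.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(\R^m,\|\cdot\|_X)$ be a normed space with unit ball $B_X$, and let $n\ge2$. We write
$$B_p^n(X)=\Big\{(x_1,\ldots,x_n)\in(\R^m)^n:\ \sum_{i=1}^n\|x_i\|_X^p\le1\Big\},\qquad B_\infty^n(X)=B_X^n.$$
A \emph{block subspace} of $(\R^m)^n$ is one of the form $E\otimes\R^m$, where $E$ is a subspace of $\R^n$. The block hyperplanes are the subspaces $H_\theta=\theta^\perp\otimes\R^m$ with $\theta\in S^{n-1}$. Volume in the appropriate dimension is denoted by $|\cdot|$.

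Eskenazis \cite[Theorem 1]{Esk} proved that if $p\in(0,2]$ and $X$ embeds isometrically into $L_p$, then $|B_p^n(X)\cap H_\theta|$ is Schur convex in $(\theta_1^2,\ldots,\theta_n^2)$. In particular, the coordinate sections are the largest ones. Schur monotonicity does not persist for large $p$, even when $X=\R$, as the maximal sections found by Ball \cite{Bal} and by Brazitikos and Eskenazis \cite{BE} show. The extremality of the coordinate sections may persist, and Eskenazis asked \cite[Question 12]{Esk} whether
\begin{equation}\label{eq:main}
|B_p^n(X)\cap H_\theta|\ge|B_p^{n-1}(X)|
\end{equation}
whenever $p\in(2,\infty]$ and $X$ embeds isometrically into $L_p$. He singled out the case $p=\infty$, where the assumption on $X$ is void.

Inequality \eqref{eq:main} is due to Vaaler \cite{Vaa} and to Meyer and Pajor \cite{MP} when $X$ is Euclidean. For $X=\ell_q^m$ with $2\le q\le p$, it was deduced in \cite{Esk} from a theorem of Barthe \cite{Bar}. We know of no exponent $p>2$ for which it had been proved for all subspaces of $L_p$. Our main result does this for all $p$ outside a bounded interval.

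\begin{theorem}\label{thm:main}
Let $p\in[2,3]\cup[100,\infty]$, and suppose that $X=(\R^m,\|\cdot\|_X)$ is isometric to a subspace of $L_p$. Then \eqref{eq:main} holds for all $n\ge2$ and $\theta\in S^{n-1}$. In particular, every origin-symmetric convex body $K\subseteq\R^m$ satisfies
\begin{equation}\label{eq:K}
|K^n\cap H_\theta|\ge|K|^{n-1}.
\end{equation}
\end{theorem}

Both inequalities are equalities at $\theta=e_1$. We do not settle the range $3<p<100$. The version of \eqref{eq:K} for star bodies, which was also raised in \cite{Esk}, is false (see Section \ref{sec:4}).

If $\theta$ is diagonal and $n\to\infty$, then \eqref{eq:K} becomes the bound $L_K\le(2\pi)^{-1/2}$ for the isotropic constant of $K$. Thus \eqref{eq:K} contains the slicing theorem of Klartag and Lehec \cite{KL} for symmetric bodies, with a constant which became available only recently \cite{OAIb,KM}. It also has the following form, as a sharp reverse entropy power inequality. Here $h$ denotes differential entropy.

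\begin{corollary}\label{cor:ent}
Let $\xi_1,\ldots,\xi_n$ be i.i.d.\ random vectors with an even log-concave density $f$ on $\R^m$. For $\theta\in S^{n-1}$, the density $f_\theta$ of $\sum_i\theta_i\xi_i$ satisfies $f_\theta(0)\ge e^{-h(\xi_1)}$. Consequently, for every $m$-dimensional normed space $X$ and every $p\ge1$,
$$|B_p^n(X)\cap H_\theta|\ge e^{-m/p}|B_p^{n-1}(X)|.$$
\end{corollary}

In the lower range of exponents we can treat all block subspaces.

\begin{theorem}\label{thm:small}
Let $p\in[2,3]$, and suppose that $X=(\R^m,\|\cdot\|_X)$ is isometric to a subspace of $L_p$. Then every $k$-dimensional subspace $E$ of $\R^n$ satisfies
$$|B_p^n(X)\cap(E\otimes\R^m)|\ge|B_p^k(X)|.$$
\end{theorem}

The Gaussian mixture representation used in \cite{Esk} is not available for $p>2$. For large $p$ we rely instead on two recent preprints. The first is the logarithmic Brunn--Minkowski inequality \cite{OAIa}. It lets us reduce the problem to normal vectors whose coordinates come in equal pairs, and to normal vectors with one dominant coordinate. The second is the work of Kipp and Milman \cite{KM}, which builds on \cite{OAIb}. They show that, in a suitable position, the Brenier map from the Gaussian measure to an even log-concave measure is close to the identity. We refine their estimates and use them to construct couplings for the two families of normal vectors.

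The case $p\ge100$ of Theorem \ref{thm:main} and Corollary \ref{cor:ent} are proved in Section \ref{sec:2}. Section \ref{sec:3}, which is independent of it and uses only classical tools, proves Theorem \ref{thm:small} and hence the case $p\in[2,3]$. Section \ref{sec:4} discusses the hypotheses and what remains open.

\section{Proof of Theorem \ref{thm:main} for $p\ge100$}\label{sec:2}

Fix $p\in[100,\infty]$ and a subspace $X$ of $L_p$. Put $U(x)=\|x\|_X^p$. For $p=\infty$ this means that $U=0$ on $B_X$ and $U=\infty$ elsewhere, and we set $1/p=0$. Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ with density $f=f(0)e^{-U}$, so that $\E U(\xi_1)=m/p$. For a nonzero vector $\theta$ of any length, let $f_\theta$ be the density of $\sum_i\theta_i\xi_i$ and define
$$\nu(\theta)=\frac1m\log\frac{f(0)}{f_\theta(0)}.$$
For every norm on $\R^d$, the integral of $e^{-\|x\|^p}$ is $\Gamma(1+d/p)$ times the volume of the unit ball. Since $f_\theta(0)=\int_{H_\theta}\prod_if(x_i)$ for $\theta\in S^{n-1}$, we get
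$$e^{-m\nu(\theta)}=\frac{|B_p^n(X)\cap H_\theta|}{|B_p^{n-1}(X)|}\qquad(\theta\in S^{n-1}).$$
Our goal is therefore the inequality $\nu(\theta)\le\log|\theta|$. The function $\nu$ is continuous and satisfies $\nu(c\theta)=\nu(\theta)+\log c$ for $c>0$. It is unchanged by permutations and sign changes of $\theta$, and by linear changes of variables in $\R^m$. It is nondecreasing in each $|\theta_i|$, because even log-concave densities are nonincreasing along rays.

We use the following theorem, conjectured in \cite{BLYZ} and proved in \cite{OAIa}.

\begin{theorem}[Logarithmic Brunn--Minkowski inequality]\label{thm:logBM}
Let $K,L\subseteq\R^d$ be origin-symmetric convex bodies with support functions $h_K,h_L$, and let $\tau\in[0,1]$. Then
$$\big|\{x:\ \av{x,u}\le h_K(u)^{1-\tau}h_L(u)^\tau\text{ for all }u\}\big|\ge|K|^{1-\tau}|L|^\tau.$$
\end{theorem}

Its connection with statements like the next lemma goes back to Saroglou \cite{Sar}; see also \cite{NT}.

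\begin{lemma}\label{lem:convex}
The function $s\mapsto\nu(e^{s_1},\ldots,e^{s_n})$ is convex on $\R^n$.
\end{lemma}

\begin{proof}
Consider the bodies $K_s=\{y:\|y_i\|_X\le e^{s_i}\text{ for all }i\}$ in the fixed space $\{y\in(\R^m)^n:\sum_iy_i=0\}$. Testing with functionals that depend on a single block shows that the logarithmic combination of $K_s$ and $K_{s'}$ in Theorem \ref{thm:logBM} lies in $K_{(1-\tau)s+\tau s'}$. Hence $s\mapsto|K_s|$ is log-concave.

Let $\theta_i=e^{s_i}$. If $p=\infty$, then $f_\theta(0)$ is a constant multiple of $e^{-m\sum s_i}|K_s|$. If $p<\infty$, write $e^{-\|x\|_X^p}=\int_\R\mathbf 1_{\{\|x\|_X\le e^r\}}w(r)\dd r$, where $w(r)=p\exp(pr-e^{pr})$ is log-concave. Then $|K_s|$ is replaced by $\int|K_{s+r}|\prod_iw(r_i)\dd r$, which is log-concave by Pr\'ekopa's theorem.
\end{proof}

The two families of normal vectors are handled by the following estimates.

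\begin{proposition}\label{prop:pair}
If $\phi\in[0,\infty)^k$ is a unit vector, then $\nu(\phi,\phi)\le0.123+0.15\sum_j\phi_j^4$.
\end{proposition}

\begin{proposition}\label{prop:dom}
Let $\alpha=(\alpha_2,\ldots,\alpha_n)$ have nonnegative entries, and let $\e=|\alpha|^2>0$.

\emph{(i)} If $\rho,s>0$ and $t=s+\rho^2\in[1/p,1)$, then
$$2\nu(1,\alpha)\le M(\e,\rho,s):=0.422\,t^2+\log\Big(1+\frac{(\sqrt\e-\rho)^2+(\e+t^3)/15}{s}\Big).$$

\emph{(ii)} If $\e\le1/25$, then $2\nu(1,\alpha)\le\log(1+\e)$.
\end{proposition}

\begin{proof}[Propositions \ref{prop:pair} and \ref{prop:dom} imply Theorem \ref{thm:main} for $p\ge100$]
By appending a zero coordinate and using continuity, we may assume that $n$ is even and that all $\theta_i>0$. Let $a$ be a subgradient of the function in Lemma \ref{lem:convex} at $(\log\theta_i)_i$. By the monotonicity and homogeneity of $\nu$, it is a probability vector. Reorder the coordinates so that $a_1\ge\cdots\ge a_n$. It suffices to find $\psi\in[0,\infty)^n$, positive on the support of $a$, such that
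\begin{equation}\label{eq:goal}
\nu(\psi)\le\sum_ia_i\log\frac{\psi_i}{\sqrt{a_i}},
\end{equation}
where terms with $a_i=0$ are omitted. Indeed, the subgradient inequality and Jensen's inequality then give
$$\nu(\theta)\le\nu(\psi)+\sum_ia_i\log\frac{\theta_i}{\psi_i}\le\frac12\sum_ia_i\log\frac{\theta_i^2}{a_i}\le\log|\theta|.$$
Write $\HH(b)=-b\log b-(1-b)\log(1-b)$.

\smallskip\noindent\emph{Case 1: $a_1\ge0.52$.} Put $b=1-a_1$. If $b=0$, take $\psi=e_1$. Otherwise take $\psi=(1,\alpha)$ with $\alpha_i=\sqrt{\e a_i/b}$, where $\e>0$ is at our disposal. Then \eqref{eq:goal} reads
\begin{equation}\label{eq:case1}
2\nu(1,\alpha)\le\HH(b)+b\log\e.
\end{equation}
If $b\le1/26$, choose $\e=b/(1-b)$. The right side is then $\log(1+\e)$, and Proposition \ref{prop:dom}(ii) applies. For larger $b$ we use Proposition \ref{prop:dom}(i) with the parameters below. The right side of \eqref{eq:case1} is concave in $b$, so it is enough to compare it with $M$ at the endpoints of each interval.
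$$\begin{array}{c|ccc|c|c}
b&\sqrt\e&\rho&s&M\text{ is at most}&\text{endpoint values are at least}\\\hline
{[1/26,\,0.1]}&0.28&0.25&0.15&0.0632&0.0651,\quad0.0704\\
{[0.1,\,0.31]}&0.50&0.43&0.20&0.1820&0.1864,\quad0.1893\\
{[0.31,\,0.48]}&0.80&0.60&0.32&0.4757&0.4807,\quad0.4781
\end{array}$$

\smallskip\noindent\emph{Case 2: $a_1\le0.52$.} Put $w_j=a_{2j-1}+a_{2j}$ and $\psi_{2j-1}=\psi_{2j}=\sqrt{w_j}$. By Proposition \ref{prop:pair}, \eqref{eq:goal} follows from
\begin{equation}\label{eq:case2}
\frac12\sum_jw_j\HH\Big(\frac{a_{2j}}{w_j}\Big)-0.15\sum_jw_j^2\ge0.123.
\end{equation}
Let $x=a_1$ and $y=a_2$. We have $\HH(u)\ge2u\log2$ on $[0,\frac12]$. The ordering of $a$ gives $2\sum_{j\ge2}a_{2j}\ge(1-x-2y)_+$ and $\sum_jw_j^2\le(x+y)^2+2y(1-x-y)$. So the left side of \eqref{eq:case2} is at least
$$\Lambda(x,y)=\frac{x+y}2\HH\Big(\frac y{x+y}\Big)+\frac{\log2}2(1-x-2y)_+-0.15(x^2+2y-y^2).$$
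The line $x+2y=1$ cuts the region $\{0\le y\le x\le0.52,\ x+y\le1\}$ into two quadrilaterals. The first term of $\Lambda$ is concave. Hence, in each quadrilateral, $\Lambda$ is concave along all lines of slope at most $1$ in absolute value. These include the horizontal lines and all the nonvertical edges. It is also concave along vertical lines, since $\partial_y^2\Lambda=0.3-\frac{x}{2y(x+y)}<0$. Its minimum is therefore attained at a vertex, and the following values prove \eqref{eq:case2}:
$$\begin{array}{c|cccccc}
(x,y)&(0,0)&(0.52,0)&(0.52,0.24)&(\frac13,\frac13)&(\frac12,\frac12)&(0.52,0.48)\\\hline
\Lambda\text{ is at least}&0.346&0.125&0.133&0.131&0.196&0.196
\end{array}$$
This completes the proof.
\end{proof}

\begin{proof}[Theorem \ref{thm:main} implies Corollary \ref{cor:ent}]
In this proof $f=e^{-V}$ is an arbitrary even log-concave density, with $V$ lower semicontinuous. Put $h=h(\xi_1)$, fix $\eta>0$, and consider the symmetric convex body
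$$K=\Big\{x\in(\R^m)^N:\ \sum_lV(x_l)\le N(h+\eta)\Big\}.$$
By the law of large numbers, $|K|\ge\frac12e^{N(h-\eta)}$ for large $N$. Since $\mathbf 1_K\le e^{N(h+\eta)}f^{\otimes N}$, inequality \eqref{eq:K} gives $|K|^{n-1}\le e^{nN(h+\eta)}f_\theta(0)^N$. Take $N$-th roots, let $N\to\infty$, and then let $\eta\to0$. The second assertion follows because $h=-\log f(0)+m/p$ when $f$ is proportional to $e^{-\|x\|_X^p}$.
\end{proof}

We turn to the transport estimates behind Propositions \ref{prop:pair} and \ref{prop:dom}. Let $G$ have the standard Gaussian law $\gamma$ on $\R^m$. For a random vector, matrix or tensor $A$, let $\|A\|^2$ be $1/m$ times the expected sum of the squares of its entries. For a random symmetric matrix $A$ and a function $u=u(\lambda)$, put $\av u_A=\frac1m\E\tr u(A)$. We abbreviate $z=\lambda-1$, and $u[\lambda,\mu]$ denotes the divided difference of $u$. For a map $T:\R^m\to\R^m$ and $t\in(0,1]$, let $T_t(x)=\E T(x+\sqrt{1-t}\,G)$.

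\begin{proposition}\label{prop:T}
Let $\xi$ have an even log-concave density on $\R^m$. After an invertible linear change of variables, $\xi$ has the law of $T(G)$, where $T\in W^{1,2}(\gamma;\R^m)$ is odd, $J=DT(G)$ is symmetric and positive definite, $\E J=I$, and:

\emph{(a)} $\|T(G)-G\|^2\le\frac1{15}$;

\emph{(b)} $\E\log\det DT_t(\sqrt t\,G)\ge-\frac15mt^2$ for $t\in(0,1]$, and $h(\xi)\ge\frac m2\log(2\pi e)-\frac m5$;

\emph{(c)} $\av{(\lambda-1)^2(\lambda+\frac16)^2}_J\le\frac34$.
\end{proposition}

The position and part (a) are due to Kipp and Milman \cite{KM}. They prove the case $t=1$ of (b) with $1/\sqrt{10}$ in place of $1/5$, and they remark that further test functions improve their constants. We need in addition the decay in $t$ and the tail bound (c).

Suppose first that the density is $e^{-V}$, with $V$ smooth and $\nabla^2V$ bounded above and below by positive multiples of $I$. We call this the regular case. The following facts are in \cite[Section 2 and Appendix A.1]{KM}. After a linear change of variables, the Brenier map $T=\nabla\varphi$ from $\gamma$ to $e^{-V}$ satisfies $\E J=I$. It is a smooth diffeomorphism, and it is odd by uniqueness. The spectrum of $J$ lies in a compact subset of $(0,\infty)$, and $\nabla J\in L_2(\gamma)$. Differentiating the Monge--Amp\`ere equation twice gives
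\begin{equation}\label{eq:MA}
I-LJ=J\,\nabla^2V(T)\,J+Q,\qquad Q_{ab}=\tr(J^{-1}\partial_aJ\,J^{-1}\partial_bJ),
\end{equation}
where the operator $L$ acts entrywise and satisfies $\E[(Lv)w]=\E\av{J^{-1}\nabla v,\nabla w}$ for compactly supported $w$. The next lemma extends the two tests $u=\log\lambda$ and $u=\lambda$ made in \cite{KM}.

\begin{lemma}\label{lem:test}
In the regular case, let $u\in C^1(0,\infty)$ be such that $\lambda u'(\lambda)$ is nonnegative and nondecreasing. Put $g(\lambda)=\frac1\lambda\int_0^\lambda r^2u'(r)^2\dd r$. Then
$$2\|u(J)-\E u(J)\|^2\le\|\nabla u(J)\|^2\le\av g_J.$$
\end{lemma}

\begin{proof}
The first inequality is the Gaussian Poincar\'e inequality for even functions. For the second, multiply \eqref{eq:MA} by $g(J)\succeq0$, take the trace, and drop the nonnegative term containing $\nabla^2V$. Then integrate by parts; a cutoff is harmless because $\nabla J\in L_2(\gamma)$. At each point use an eigenbasis of $J$, with eigenvalues $\lambda_i$. We obtain
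$$m\av g_J\ge\E\sum_{i,j,k}\varphi_{ijk}^2\Big(\frac{g(\lambda_k)}{\lambda_i\lambda_j}+\frac{g[\lambda_i,\lambda_j]}{\lambda_k}\Big)=\E\sum_{i,j,k}\frac{\varphi_{ijk}^2}{\lambda_i\lambda_j\lambda_k}\cdot\frac{\lambda_i+\lambda_j}2\,\omega[\lambda_i,\lambda_j],$$
where $\omega(\lambda)=\lambda g(\lambda)$. The equality uses the symmetry of $\varphi_{ijk}$ and the identity
$$\lambda\mu\,g[\lambda,\mu]+\tfrac12\big(\omega(\lambda)+\omega(\mu)\big)=\tfrac12(\lambda+\mu)\,\omega[\lambda,\mu].$$
The function $\omega$ is convex. Hence, over the three cyclic permutations of $(i,j,k)$, the numbers $\omega[\lambda_i,\lambda_j]$ are ordered in the same way as the numbers $\frac12(\lambda_i+\lambda_j)-\lambda_k$, whose sum is zero. By Chebyshev's sum inequality, replacing $\frac12(\lambda_i+\lambda_j)$ by $\lambda_k$ does not increase the sum above. Finally, $u'=\sqrt{\omega'}/\lambda$, so the Cauchy--Schwarz inequality gives $\omega[\lambda,\mu]/(\lambda\mu)\ge u[\lambda,\mu]^2$. Thus
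$$m\av g_J\ge\E\sum_{i,j,k}\varphi_{ijk}^2\,u[\lambda_i,\lambda_j]^2=m\|\nabla u(J)\|^2,$$
as claimed.
\end{proof}

We also need two inequalities for a positive definite random matrix $A$ with $\E A=I$:
\begin{equation}\label{eq:two}
\|u(A)-\E u(A)\|^2\ge\av{2zu-z^2}_A,\qquad\|\E u(A)\|^2\le\av{u^2/\lambda}_A.
\end{equation}
The first is the expansion of $\|u(A)-\E u(A)-(A-I)\|^2\ge0$. For the second, put $S=\E u(A)$ and note that
$$\|S\|^2=\tfrac1m\E\tr\big(Su(A)\big)\le\|SA^{1/2}\|\,\|A^{-1/2}u(A)\|=\|S\|\av{u^2/\lambda}_A^{1/2}.$$

\begin{proof}[Proof of Proposition \ref{prop:T}]
We begin with the regular case. Let $v=\av{z^2}_J$. Lemma \ref{lem:test} with $u=\lambda$ gives $2v\le\|\nabla J\|^2\le(1+v)/3$, so $v\le1/5$. The Hermite expansion of $T(G)-G$ contains only odd degrees which are at least $3$. Hence $\|T(G)-G\|^2\le v/3$, which is (a).

Next take $u=\lambda^2$. Lemma \ref{lem:test} and \eqref{eq:two} give $2\av{\lambda^4-\lambda^3}_J\le\frac45\av{\lambda^4}_J$. Since $\av z_J=0$, this says that $\av{z^2+\frac73z^3+z^4}_J\le\frac23$. Therefore $\av{z^2(z+\frac76)^2}_J\le\frac23+\frac{13}{36}v<\frac34$, which is (c).

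For (b), let $\Phi(\lambda)=z-\log\lambda$ for $\lambda\le1$ and $\Phi(\lambda)=z^2/2$ for $\lambda\ge1$. Then $\Phi\ge z-\log\lambda$ everywhere. For $\lambda=1-x\le1$ we have
\begin{equation}\label{eq:series}
z\log\lambda-\Phi(\lambda)=\sum_{k\ge2}\frac{x^k}{k(k-1)}.
\end{equation}
Put $\Gamma_t=DT_t(\sqrt t\,G)$ and $\mathcal D(t)=\av\Phi_{\Gamma_t}$. We have $\E\Gamma_t=I$ and $h(\xi)=\frac m2\log(2\pi e)+\E\log\det J$. So it suffices to show that
\begin{equation}\label{eq:D}
\mathcal D(t)\le t^2/5.
\end{equation}

We first prove this for $t=1$. Take $u=\frac25(\log\lambda+z+z^2/2)$ for $\lambda\le1$ and $u=\frac45z$ for $\lambda\ge1$. Lemma \ref{lem:test} applies, with
$$g=\tfrac4{25}\big(1+\tfrac23\lambda^2+\tfrac15\lambda^4\big)\quad(\lambda\le1),\qquad g=\tfrac{16}{75}\lambda^2+\tfrac{32}{375}\lambda^{-1}\quad(\lambda\ge1).$$
Let $\tilde g=g-g(1)-g'(1)z$, where $g(1)=\frac{112}{375}$. We claim that
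\begin{equation}\label{eq:cert}
2zu-\tfrac12\tilde g-\tfrac45\Phi-\tfrac{71}{75}z^2\ge0.
\end{equation}
For $\lambda\ge1$ this holds because $\tilde g\le\frac{112}{375}z^2$. For $\lambda=1-x\le1$ we have $\tilde g=\frac{x^2}{375}(112-48x+12x^2)$. Keeping five terms of \eqref{eq:series}, we find that the left side of \eqref{eq:cert} is at least
$$\frac{x^2}{375}\big(39-76x+19x^2+15x^3+10x^4\big).$$
The quartic is convex on $[0,1]$. At $x=3/4$ its value exceeds $2$ and its slope lies in $(-6,0)$, so it is positive on $[0,1]$. This proves \eqref{eq:cert}. Lemma \ref{lem:test} and \eqref{eq:two} give $\av{2zu-\frac12\tilde g}_J\le v+\frac{56}{375}$. Hence $\frac45\mathcal D(1)\le\frac{56}{375}+\frac4{75}v\le\frac4{25}$, as required.

Now let $u_*=\log\lambda$ for $\lambda\le1$ and $u_*=z$ for $\lambda\ge1$. Then $\Phi''=(u_*')^2$, and so $\Phi'[\lambda,\mu]\ge u_*[\lambda,\mu]^2$. Realize $\Gamma_t$ as the martingale $DT_t(B_t)$, where $B$ is a Brownian motion. We apply in turn It\^o's formula, the even Poincar\'e inequality for $B_t$, and \eqref{eq:two}. In an eigenbasis of $\Gamma_t$, this gives
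\begin{align*}
\mathcal D'(t)&=\frac1{2m}\E\sum_{i,j,k}\Phi'[\lambda_i,\lambda_j]\,(\partial_kDT_t)_{ij}^2\ge\frac12\|\nabla u_*(\Gamma_t)\|^2\\
&\ge\frac1t\|u_*(\Gamma_t)-\E u_*(\Gamma_t)\|^2\ge\frac1t\av{2zu_*-z^2}_{\Gamma_t}\ge\frac2t\mathcal D(t).
\end{align*}
The last step follows from \eqref{eq:series}. Thus $\mathcal D(t)/t^2$ is nondecreasing, and \eqref{eq:D} follows.

In general, approximate $\xi$ by regular even vectors $\xi^{(k)}$ whose laws, covariances and entropies converge to those of $\xi$, as in \cite[Appendix A.2]{KM}. Let $T^{(k)}(G)$ have the law of $A_k\xi^{(k)}$, with $A_k$ the linear map given by the regular case. The matrices $A_k$ are bounded by (a). So are their inverses, since $A_k^{-1}=\E[A_k^{-1}T^{(k)}(G)\otimes G]$. The maps $T^{(k)}$ are bounded in $W^{2,2}(\gamma)$, which embeds compactly in $W^{1,2}(\gamma)$. Along a subsequence, $A_k$ therefore tends to an invertible matrix and $T^{(k)}\to T$ in $W^{1,2}(\gamma)$. Parts (a) and (c) and inequality \eqref{eq:D} pass to the limit by Fatou's lemma, and the entropy bound does so by continuity. Since $\Phi(0^+)=\infty$, the limit $J$ is almost surely positive definite.
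\end{proof}

From now on $f$ is in the position of Proposition \ref{prop:T}. Write $R(x)=T(x)-x$ and $R_t(x)=T_t(x)-x$. Let $\delta_k$ be the squared norm $\|\cdot\|^2$ of the $k$-th Hermite component of $R(G)$, so that $\sum_k\delta_k\le1/15$. If $G,G'$ are jointly Gaussian standard vectors with cross-covariance $rI$, then
\begin{equation}\label{eq:herm}
\frac1m\E\av{R(G),R(G')}=\sum_{k\ge3\text{ odd}}\delta_kr^k,\qquad\|R_t(\sqrt t\,G)\|^2=\sum_k\delta_kt^k\le\frac{t^3}{15}.
\end{equation}

Both propositions are proved by a change of measure. Suppose that $(\xi_1',\ldots,\xi_k')$ has relative entropy $\mathsf D<\infty$ with respect to $f^{\otimes k}$, and let $W=\sum_i\theta_i\xi_i'$. By data processing, $\E\log f_\theta(W)\ge-h(W)-\mathsf D$. The function $f_\theta$ is maximal at $0$, and Jensen's inequality gives $\log\int f_\theta^2\ge2\E\log f_\theta(W)+h(W)$. Therefore
\begin{equation}\label{eq:change}
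-\log f_\theta(0)\le h(W)+\mathsf D,\qquad-\log\int f_\theta^2\le h(W)+2\mathsf D.
\end{equation}
We always combine these with the Gaussian bound $h(W)\le\frac m2\log(2\pi e\|W\|^2)$.

\begin{proof}[Proof of Proposition \ref{prop:pair}]
Let $q=\sum_j\phi_j^4$ and $S=\phi\otimes\phi-\operatorname{diag}(\phi_j^2)$. Then $\tr S=0$, $\tr S^2=\av{S\phi,\phi}=1-q$, and $S\preceq I$. Put $C=I-\frac25S$. Let $(G_1,\ldots,G_k)$ be centered Gaussian with covariance $C\otimes I$, and set $\xi_j'=T(G_j)$. The function $(-\log(1-u)-u)/u^2$ is increasing on $(-\infty,1)$, so
$$\frac{2\mathsf D}m\le-\log\det C\le\Big(\log\frac53-\frac25\Big)(1-q).$$
Each $G_j$ is standard, and the off-diagonal entries of $C$ are nonpositive. By \eqref{eq:herm}, $W=\sum_j\phi_j\xi_j'$ therefore satisfies $\|W\|^2\le\av{C\phi,\phi}+\frac1{15}=\frac23+\frac25q$.

Now $f_{(\phi,\phi)}(0)=\int f_\phi^2$ and $\log f(0)=-h(\xi_1)+m/p$. Hence \eqref{eq:change} and Proposition \ref{prop:T}(b) give
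$$\nu(\phi,\phi)\le\frac15+\frac1p+\frac12\log\Big(\frac23+\frac25q\Big)+\Big(\log\frac53-\frac25\Big)(1-q).$$
Bound the third term by its tangent at $q=\frac14$, namely $\frac12\log\frac{23}{30}+\frac6{23}(q-\frac14)$. As $p\ge100$, the result is at most $0.1228+0.1501q\le0.123+0.15q$.
\end{proof}

For Proposition \ref{prop:dom} we leave $\xi_2,\ldots,\xi_n$ unchanged. We choose $\xi_1'$ so that it cancels $Y=\sum_{i\ge2}\alpha_i\xi_i$ up to a nearly Gaussian noise.

\begin{lemma}\label{lem:absorb}
Let $\xi_2,\ldots,\xi_n$ be measurable with respect to a $\sigma$-algebra $\F$, and let $\hat G$ be any standard Gaussian vector on the same probability space. Let $\rho,s>0$ with $t=s+\rho^2\in[1/p,1)$, and put
$$\Delta=Y-\rho\,\E[\hat G\mid\F],\qquad\beta=\frac1m\E\av{\Delta,R_{\rho^2}(\rho\hat G)}.$$
Then
$$2\nu(1,\alpha)\le0.422\,t^2+\log\Big(1+\frac{\|\Delta\|^2-2\beta+t^3/15}s\Big).$$
\end{lemma}

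\begin{proof}
Let $N$ be a standard Gaussian vector independent of $(\F,\hat G)$. Put $Z=\sqrt s\,N+\rho\hat G$, which has the law of $\sqrt t\,G$, and define
$$\xi_1'=-\E[T_t(Z)\mid N,\F].$$
Given $\F$, the map $N\mapsto-\xi_1'$ is smooth, with positive definite derivative $\sqrt s\,\E[DT_t(Z)\mid N,\F]$. In particular it is injective. The concavity of $\log\det$ and Proposition \ref{prop:T}(b) give
$$h(\xi_1'\mid\xi_2,\ldots,\xi_n)\ge h(\xi_1'\mid\F)\ge\frac m2\log(2\pi es)-\frac{mt^2}5.$$

We next bound $\E U(\xi_1')$. If $p=\infty$ it vanishes, by the convexity of $B_X$. Let $p<\infty$. If $v$ is an odd function evolving under the Ornstein--Uhlenbeck semigroup, the Poincar\'e inequality gives
$$\frac{\mathrm d}{\mathrm d\tau}\E|v|^p=-\frac{4(p-1)}p\,\E\big|\nabla(\operatorname{sgn}(v)|v|^{p/2})\big|^2\le-\frac{4(p-1)}p\,\E|v|^p.$$
As $X$ embeds in $L_p$, the function $U$ is an integral of $p$-th powers of absolute values of linear functionals. Apply the last estimate to these functionals of $T$, with $e^{-\tau}=\sqrt t$. Since $t\ge1/p$ and $p\ge100$, we get
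$$\E U(\xi_1')\le\E U(T_t(Z))\le\frac mp\,t^{2-2/p}\le\frac{p^{2/p}}p\,mt^2\le0.011\,mt^2.$$
The relative entropy of $(\xi_1',\xi_2,\ldots,\xi_n)$ therefore satisfies
$$\mathsf D\le-\log f(0)-\frac m2\log(2\pi es)+0.211\,mt^2.$$
By \eqref{eq:change}, $2\nu(1,\alpha)\le0.422\,t^2+\log(\|W\|^2/s)$, where
$$W=\xi_1'+Y=-\sqrt s\,N+\Delta-\E[R_t(Z)\mid N,\F].$$
The vector $N$ is orthogonal to $\Delta$ by independence. It is orthogonal to $R_t(Z)$ by Gaussian integration by parts, since $\E DR_t(Z)=0$. Finally, $\E[R_t(Z)\mid\F,\hat G]=R_{\rho^2}(\rho\hat G)$. With \eqref{eq:herm}, these facts give $\|W\|^2\le s+\|\Delta\|^2-2\beta+t^3/15$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dom}]
(i) Write $\xi_i=T(G_i)$ with independent $G_i$, and let $\F$ be generated by $G_2,\ldots,G_n$. Take $\hat G=\e^{-1/2}\sum_i\alpha_iG_i$. Then $\Delta=(\sqrt\e-\rho)\hat G+\sum_i\alpha_iR(G_i)$. By \eqref{eq:herm},
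$$\|\Delta\|^2\le(\sqrt\e-\rho)^2+\frac\e{15},\qquad\beta=\sum_i\alpha_i\sum_k\delta_k\Big(\frac{\rho\alpha_i}{\sqrt\e}\Big)^k\ge0.$$
Lemma \ref{lem:absorb} now gives (i).

(ii) In this range $\log(1+\e)\ge0.98\,\e$. Suppose first that $\e\le1/p$, so that $p<\infty$. Apply Jensen's inequality to $f_{(1,\alpha)}(0)=\E f(Y)$, and then Lemma \ref{lem:smooth} below to the linear functionals of $Y$. This gives
$$\nu(1,\alpha)\le\frac1m\E U(Y)\le\frac1p\Big(\frac{p+1}3\e\Big)^{p/2}\le\frac{p+1}{3p}\e\le0.34\,\e,$$
which suffices.

Now let $\e>1/p$. The error $\e/15$ in part (i) is too large as $\e\to0$. We reduce it by truncating a martingale embedding; see \cite{EMZ} for the use of such embeddings in Gaussian approximation. Set
$$s=\rho^2=0.45\sqrt\e,\qquad t=2s\in[1/p,1),\qquad c=\rho/\sqrt\e\ge3/2.$$
Let $B^i,\tilde B^i$, for $2\le i\le n$, be independent Brownian motions in $\R^m$. Let $(\F_r)$ be the filtration of the $B^i$, let $\F=\F_1$, and put $\xi_i=T(B_1^i)$. By the Clark--Ocone formula,
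$$\xi_i=\int_0^1\E[DT(B_1^i)\mid\F_r]\dd B_r^i.$$
Put $F=(DT-cI)_+$ and $\sigma_r^i=\E[(DT-F)(B_1^i)\mid\F_r]$, so that $0\preceq\sigma^i_r\preceq cI$. By L\'evy's characterization,
$$\hat G=\frac1\rho\sum_i\alpha_i\int_0^1\Big(\sigma_r^i\dd B_r^i+\big(c^2I-(\sigma_r^i)^2\big)^{1/2}\dd\tilde B_r^i\Big)$$
is a standard Gaussian vector. For this choice, $\Delta=\sum_i\alpha_i\int_0^1\E[F(B_1^i)\mid\F_r]\dd B_r^i$.

Since $F$ is even, its Hermite expansion gives $\|\E[F(B_1^i)\mid\F_r]\|^2\le\|\E F\|^2+r^2\|F-\E F\|^2$. It\^o's isometry and \eqref{eq:two} then yield
$$\|\Delta\|^2\le\e\Big(\frac13\|F\|^2+\frac23\|\E F\|^2\Big)\le\e\Big\langle(\lambda-c)_+^2\,\frac{\lambda+2}{3\lambda}\Big\rangle_J.$$
For $c\ge\frac32$, the quantity $c(\lambda-c)$ is at most $\frac32(\lambda-\frac32)$ when $\lambda\le3$, and it is always at most $\lambda^2/4$. Comparing quadratic polynomials, we find that its ratio to $(\lambda-1)(\lambda+\frac16)$ is at most $0.35$ on $[\frac32,2]$ and at most $0.38$ on $[2,\infty)$. On these intervals $\frac{\lambda+2}{3\lambda}$ is at most $\frac79$ and $\frac23$, respectively. Hence
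$$c^2(\lambda-c)_+^2\,\frac{\lambda+2}{3\lambda}\le\frac1{10}(\lambda-1)^2\Big(\lambda+\frac16\Big)^2.$$
Proposition \ref{prop:T}(c) and \eqref{eq:herm} now give
$$\|\Delta\|^2\le\frac{3\e}{40c^2}=\frac{3\e^2}{40s},\qquad|\beta|\le\|\Delta\|\sqrt{\frac{s^3}{15}}\le\frac{\e s}{\sqrt{200}}.$$
Substituting in Lemma \ref{lem:absorb} and using $s^2=0.2025\,\e$, we conclude that
$$2\nu(1,\alpha)\le1.688\,s^2+\frac{3\e^2}{40s^2}+\frac{2\e}{\sqrt{200}}+\frac{8s^2}{15}\le0.962\,\e\le\log(1+\e).$$
This proves (ii), and with it Theorem \ref{thm:main} for $p\ge100$.
\end{proof}

\section{Proof of Theorem \ref{thm:small}}\label{sec:3}

For independent centered random variables, the $2$-smoothness of $L_p$ gives the next inequality with constant $p-1$. Log-concavity improves the constant.

\begin{lemma}\label{lem:smooth}
Let $p\in[2,\infty)$ and let $\eta_1,\ldots,\eta_n$ be independent symmetric log-concave real random variables. Then
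$$\Big\|\sum_{j=1}^n\eta_j\Big\|_p^2\le\|\eta_1\|_p^2+\frac{p+1}3\sum_{j=2}^n\|\eta_j\|_p^2.$$
\end{lemma}

\begin{proof}
By induction we may take $n=2$, with neither variable identically zero. A symmetric unimodal variable $\eta$ has the law of $\varrho\zeta$, where $\varrho\ge0$ and $\zeta$ is independent of $\varrho$ and uniform on $[-1,1]$. Thus $\E\varrho^p=(p+1)\E|\eta|^p$ and
\begin{equation}\label{eq:unimodal}
(p-1)\E|\eta|^{p-2}=\E\varrho^{p-2}\le\big((p+1)\E|\eta|^p\big)^{1-2/p}.
\end{equation}
Write $\eta_2=\varrho\zeta$ in this way, and let $S_t=\eta_1+t\eta_2$ for $t\in[0,1]$. Integration by parts in $\zeta$ gives
$$\E\big[|S_t|^{p-2}S_t\eta_2\big]=t(p-1)\E\Big[\varrho^2\,\frac{1-\zeta^2}2\,|S_t|^{p-2}\Big]\le\frac{t(p-1)}3\E\big[\varrho^2|S_t|^{p-2}\big].$$
The last step is Chebyshev's association inequality in $|\zeta|$. It applies because $\E|\eta_1+x|^{p-2}$ is nondecreasing in $|x|$, by the unimodality of $\eta_1$.

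Given $\varrho$, the variable $S_t$ is symmetric and log-concave. Apply \eqref{eq:unimodal} conditionally on $\varrho$, and then H\"older's inequality. The last expression is then at most
$$\frac t3\|\varrho\|_p^2(p+1)^{1-2/p}\|S_t\|_p^{p-2}=\frac{t(p+1)}3\|\eta_2\|_p^2\|S_t\|_p^{p-2}.$$
Hence $\frac{\mathrm d}{\mathrm dt}\|S_t\|_p^2\le\frac{2t(p+1)}3\|\eta_2\|_p^2$, and we integrate over $[0,1]$.
\end{proof}

Let $P$ be the orthogonal projection of $\R^n$ onto $E$. The Zamir--Feder inequality \cite{ZF}, in the form given in \cite{Rio}, states that $h(P\eta)\ge\sum_iP_{ii}h(\eta_i)$ if $\eta$ has independent coordinates with finite variances and entropies. The entropy on the left is computed in $E$.

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $\xi_1,\ldots,\xi_n$ be i.i.d.\ with density proportional to $e^{-\|x\|_X^p}$. Put $Z_i=\sum_jP_{ij}\xi_j$, so that $Z=(Z_1,\ldots,Z_n)\in E\otimes\R^m$. Let $\xi^l\in\R^n$ be the vector of the $l$-th coordinates of $\xi_1,\ldots,\xi_n$. Its entries are conditionally independent given $\xi^1,\ldots,\xi^{l-1}$. By the chain rule and the Zamir--Feder inequality,
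$$h(Z)\ge\sum_{l=1}^mh(P\xi^l\mid\xi^1,\ldots,\xi^{l-1})\ge\sum_iP_{ii}h(\xi_i)=k\,h(\xi_1).$$

Fix $i$ and let $b=P_{ii}$, so that $\sum_{j\ne i}P_{ij}^2=b(1-b)$. For a linear functional $\ell\ne0$ on $\R^m$, Lemma \ref{lem:smooth} gives
$$\frac{\|\ell(Z_i)\|_p^2}{\|\ell(\xi_1)\|_p^2}\le b\Big(1+\frac{p-2}3(1-b)\Big)\le b\Big(1+\frac{p-2}p(1-b)\Big)\le b^{2/p}.$$
The second step uses $p\le3$, and the third uses the convexity of $b\mapsto b^{2/p-1}$. As $\|x\|_X^p$ is an integral of functions $|\ell(x)|^p$, we get $\E\|Z_i\|_X^p\le P_{ii}\,\E\|\xi_1\|_X^p$. By Jensen's inequality,
\begin{align*}
\log\int_{E\otimes\R^m}e^{-\sum_i\|x_i\|_X^p}&\ge h(Z)-\sum_i\E\|Z_i\|_X^p\\
&\ge k\big(h(\xi_1)-\E\|\xi_1\|_X^p\big)=k\log\int_{\R^m}e^{-\|x\|_X^p}.
\end{align*}
Exponentiating and dividing by $\Gamma(1+km/p)$ finishes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:4}

\subsection*{1} Convexity is needed in \eqref{eq:K}. If $f$ is an even bounded density with covariance $\Sigma$ and $\theta$ is the diagonal unit vector, the local limit theorem gives
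\begin{equation}\label{eq:llt}
\lim_{n\to\infty}f_\theta(0)=(2\pi)^{-m/2}(\det\Sigma)^{-1/2}.
\end{equation}
Let $K\subseteq\R^2$ be the union of a centered rectangle and its rotation by a right angle, scaled to have area one. This is a symmetric star body. If the rectangle is long and thin enough, the limit \eqref{eq:llt} for $f=\mathbf 1_K$ is less than $1$. So \eqref{eq:K} fails for large $n$.

\subsection*{2} The embedding assumption in Theorem \ref{thm:small} cannot be dropped for any $p\in[2,3]$. Take $X=\ell_\infty^m$ and $f$ proportional to $e^{-\|x\|_X^p}$. Then
$$\frac1{f(0)}=2^m\,\Gamma\Big(1+\frac mp\Big),\qquad\Sigma=\frac{\Gamma(1+\frac{m+2}p)}{3\,\Gamma(1+\frac mp)}\,I.$$
By \eqref{eq:llt} and Stirling's formula, $\lim_m\lim_n(f_\theta(0)/f(0))^{1/m}=e^{-1/p}\sqrt{6/\pi}$. This is less than $1$ when $p<2/\log(6/\pi)\approx3.09$.

\subsection*{3} The number $100$ has not been optimized. For $3<p<100$, Corollary \ref{cor:ent} gives \eqref{eq:main} only up to the factor $e^{-m/p}$. Also, the reduction in Section \ref{sec:2} is specific to block hyperplanes. The following question contains both remaining problems.

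\begin{question}
Does Theorem \ref{thm:small} hold for every $p\in(3,\infty]$?
\end{question}

\end{document}
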